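\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amssymb, amsfonts}
\usepackage{a4wide}

\title{Finiteness of small modifications of 3-folds\\ via Dickson's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\R{\mathbf{R}}
\def\P{\mathbf{P}}
\def\E{\mathcal{E}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PsAut}{PsAut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\Nef}[1]{\overline{A(#1)}}
\newcommand{\Mov}[1]{\overline{M(#1)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\maketitle

This paper gives a simpler proof of a theorem of Prendergast-Smith
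\cite{PS}, which verifies a weak form of the Morrison--Kawamata cone
conjecture for 3-folds with semiample anticanonical bundle. (The
terminology is recalled in Section \ref{section-cones}.)

\begin{theorem} \label{theorem-main}
Suppose $X$ is a projective $\Q$-factorial terminal Gorenstein 3-fold
such that $-K_X$ is semiample and has positive Iitaka dimension, and
write $f: X \to S$ for the contraction defined by a multiple of
$-K_X$. Then:
\begin{enumerate}
\item[(1)] the effective nef cones of the small $\Q$-factorial
  modifications of $X$ have disjoint interiors, and their union is
  $\Mov{X}^e$;
\item[(2)] every small $\Q$-factorial modification of $X$ is over $S$;
\item[(3)] these cones form finitely many orbits under $\PsAut(X/S)$.
\end{enumerate}
\end{theorem}

The original proof is a short deduction from substantial theorems.
Parts (1) and (2) come from the Mori--Cutkosky classification of
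extremal contractions \cite{Mori, Cutkosky}, the invariance of
singularities under flops, and the termination of flops. Part (3) is
read off from Kawamata's finiteness theorem for minimal models of
Calabi--Yau fibre spaces \cite{Kaw97}. Later proofs of Kawamata's
theorem \cite{LZ, Li, MS} rely on the existence of good minimal models,
together with Shokurov's polytope decomposition or other finiteness
theorems for models.

We use none of these results. Their place is taken by one observation.
To each modification $Y$ over $S$ with $K_Y$ Cartier we attach a
\emph{linear} function $\ell_Y$ on divisors. For a fixed prime divisor
$B$ the numbers $\ell_Y(B)$ are integers and are bounded below, and an
effective movable divisor $D$ is nef on any $Y$ which minimises
$\ell_Y(D)$. Dickson's lemma then shows that finitely many $Y$ serve for
all $D$ supported on a given finite set of prime divisors. This yields
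the existence and the finiteness of nef models in a single step.

From minimal model theory we need only the cone theorem, the existence
of terminal flops, the negativity lemma, and basic facts about terminal
singularities. When $S$ is a curve we also need, like the earlier
proofs, the cone conjecture for the generic fibre, which is a surface.

Section \ref{section-decomp} constructs $\ell_Y$ and proves (1) and
(2). Section \ref{section-lifting} uses automorphisms of the generic
fibre to move every nef cone so that its interior contains a divisor
with prescribed support, and this proves (3).

\section{Cones and modifications} \label{section-cones}

The ground field $k$ is algebraically closed of characteristic 0. For a
normal projective variety $X$, let $N^1(X)$ be the space of
$\R$-Cartier divisors modulo numerical equivalence. It contains the nef
cone $\Nef{X}$ and the closed convex cone $\Mov{X}$ generated by
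\emph{movable} Cartier divisors, those whose base locus has codimension
at least 2. A superscript $e$ denotes the intersection with the convex
cone generated by effective Cartier divisors.

From now on $X$ and $f: X \to S$ are as in Theorem
\ref{theorem-main}. A \emph{small $\Q$-factorial modification} (SQM) of
$X$ is a projective $\Q$-factorial variety $Y$ together with a
birational map $\alpha: Y \dashrightarrow X$ which is an isomorphism in
codimension 1. It is \emph{over $S$} if $f_Y = f \circ \alpha$ is a
morphism. We write $D_Y$ for the proper transform on $Y$ of a divisor
$D$ on $X$. Proper transform identifies $N^1(Y)$ with $N^1(X)$ and
preserves effective and movable divisors, so
$\Nef{Y}^e \subset \Mov{X}^e$. The group $\PsAut(X/S)$ consists of the
birational self-maps $g$ of $X$ over $S$ which are isomorphisms in
codimension 1. It acts on SQMs by replacing $\alpha$ with
$g \circ \alpha$.

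We will use the following standard remark (compare \cite[Lemma
1.5]{Kaw97}).
\begin{equation} \label{eq-unique}
\text{\emph{If a class is ample on an SQM $Y$ and nef on an SQM $Y'$,
then $Y \cong Y'$ as SQMs.}}
\end{equation}
Indeed, the ample cone of $Y$ is open and meets the closure of the ample
cone of $Y'$. So some integral divisor is ample on both, and both are
Proj of its section ring.

The link with the cone conjecture is as follows. If $\Delta$ is
$\frac1m$ times a general member of $|-mK_X|$, for $m$ large and
divisible, then $(X,\Delta)$ is a klt Calabi--Yau pair, and
$\PsAut(X/S)$ preserves $\Delta$. The conjecture, in Totaro's form
\cite{Totaro}, asks for a rational polyhedral fundamental domain for
$\PsAut(X,\Delta)$ on $\Mov{X}^e$. Its weak form asks for finitely many
orbits of nef cones, which Theorem \ref{theorem-main} provides.

We close the section with earlier work and the sources of our
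ideas. Kawamata \cite[Theorems 3.6 and 4.4]{Kaw97} proved finiteness of
minimal models for 3-dimensional Calabi--Yau fibre spaces over a curve
or surface, building on the birational case due to Kawamata--Matsuki
\cite{KawMat}. Li--Zhao \cite{LZ}, Li \cite{Li} and Moraga--Stark
\cite{MS} extended this to relative dimension at most 2. Xu
\cite{Xu26} has recently obtained the full cone conjecture for
rationally connected klt Calabi--Yau pairs of dimension 3, using
boundedness theorems.

Our function $\ell_Y$ is a linear variant of Shokurov's difficulty
\cite{Shokurov}, which was adapted to flops by Koll\'ar
\cite{KollarFlops}. The device of paying for curves in the boundary with
its Picard number, used in Lemma \ref{lemma-bound}, comes from the
termination arguments of Kawamata \cite{Kaw92} and
Alexeev--Hacon--Kawamata \cite{AHK}. The dimension count which excludes
flips in Lemma \ref{lemma-flop} is well known, and the passage from
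Proposition \ref{prop-finite} to Corollary \ref{cor-decomp} follows
\cite{Kaw97, PS}. The plan of Section \ref{section-lifting} is that of
\cite{LZ, Li}, and its use of translations goes back to \cite[Lemma
3.5]{Kaw97}. The step we have not found in the literature is the
combination of a linear difficulty with Dickson's lemma.

\section{Decomposition of the movable cone} \label{section-decomp}

We begin by stating the standard results used in this section. Here $Y$
is a projective $\Q$-factorial terminal 3-fold with $K_Y$ Cartier.

\begin{enumerate}
\item[(A)] $Y$ has isolated hypersurface singularities \cite[Theorem
  1.1]{Reid}, and every Weil divisor on $Y$ is Cartier \cite[Lemma
  5.1]{Kaw88}.

\item[(B)] For a nonconstant morphism $u: \P^1 \to Y$ we have
  $\dim_{[u]} \Hom(\P^1,Y) \geq -K_Y \cdot u_*\P^1 + 3$. This is the
  deformation estimate \cite[Theorem II.1.3]{KollarRC}, which applies
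  because by (A) the variety $Y$ is a local complete intersection and
  the curve meets its smooth locus.

\item[(C)] Let $B$ be a prime divisor on $Y$, let $\epsilon > 0$ be a
  rational number with $(Y,\epsilon B)$ klt, and let $R$ be a
  $(K_Y+\epsilon B)$-negative extremal ray of the cone of curves. Then
  $R$ is spanned by a rational curve and has a contraction
  $\phi: Y \to Z$. Every line bundle of degree 0 on $R$ is pulled back
  from $Z$ \cite[Theorem 3.7]{KM}.

\item[(D)] If in (C) the morphism $\phi$ is small and $K_Y \cdot R=0$,
  then the flop $Y^+ \to Z$ exists. It is a small morphism from a
  projective $\Q$-factorial variety, and the proper transform $B^+$ is
  ample over $Z$. By the negativity lemma, the discrepancy of an
  exceptional divisor for $(Y^+,\epsilon B^+)$ is at least its
  discrepancy for $(Y,\epsilon B)$, and is strictly greater if its
  centre on $Y$ lies in the exceptional locus of $\phi$ \cite[Theorem
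  6.14, Proposition 3.37, Lemma 3.38]{KM}.
\end{enumerate}

Call an SQM $Y$ of $X$ \emph{admissible} if it is over $S$ and $K_Y$ is
Cartier. For instance $X$ itself is admissible. Write
$-mK_X \sim f^*A_0$ with $A_0$ ample on $S$. For admissible $Y$ we have
$-mK_Y \sim f_Y^*A_0$, the equivalence being given by the same rational
function. Hence $-K_Y$ is nef, and it has degree 0 exactly on the curves
contracted by $f_Y$. Moreover $K_X$ and $K_Y$ have the same pullback to
a common resolution, so $X$ and $Y$ have the same exceptional divisors,
with the same discrepancies. In particular $Y$ is terminal, and (A)--(D)
apply to it.

Let $\E$ be the set of exceptional divisors over $X$ of discrepancy 1,
regarded as valuations. We write $\ord_E D_Y$ for the coefficient of $E$
in the pullback of $D_Y$. An admissible $Y$ is smooth at the generic
point of any irreducible curve $C \subset Y$. Blowing up there gives a
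member $E_C$ of $\E$, with $\ord_{E_C} D_Y = \mult_C D_Y$.

A closed subset $\Sigma \subset X$ of dimension at most 1 contains the
centres of only finitely many members of $\E$. To see this, take a
resolution $X' \to X$ on which the preimage of $\Sigma$ is a divisor.
Its components have positive discrepancy, so a divisor which is centred
in $\Sigma$ and exceptional over $X'$ has discrepancy greater than 1.
Thus the members of $\E$ centred in $\Sigma$ are among these
components. Applied to the blowup of a point or curve in the smooth
locus, the same argument shows that a member of $\E$ not centred in
$\Sing X$ is $E_C$ for some curve $C \subset X$.

For an admissible SQM $Y$ and an $\R$-divisor $D$ on $X$, define
\[
\ell_Y(D) = \sum_{E \in \E} \left( \ord_E D_Y - \ord_E D \right).
\]
The varieties $X$ and $Y$ share an open set $U$ whose complement in each
has dimension at most 1. Only the finite set $\E_Y \subset \E$ of
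divisors centred outside $U$ contributes to the sum. So $\ell_Y$ is a
well-defined linear function, and by (A) it takes integer values on
integral divisors.

\begin{lemma} \label{lemma-bound}
For each prime divisor $B$ on $X$, the integers $\ell_Y(B)$ are bounded
below as $Y$ ranges over the admissible SQMs.
\end{lemma}
{\bf Proof:} Fix a resolution $T \to B$, and let $c$ be the sum of
$\ord_E B$ over the finitely many $E \in \E$ centred in
$\Sing X \cup \Sing B$. We show that $\ell_Y(B) \geq -c-\rho(T)$.

Let $n$ be the number of irreducible curves in $B \setminus U$. A member
of $\E_Y$ not centred in $\Sing X \cup \Sing B$ is $E_C$ for a curve
$C \subset X \setminus U$. It has order 1 on $B$ if $C \subset B$, and
order 0 otherwise. Therefore
\[
\sum_{E \in \E_Y} \ord_E B \leq c+n.
\]

The birational map $T \dashrightarrow B_Y$ is regular over $B \cap U$.
So it is resolved by a composite $W \to T$ of point blowups, say $e$ of
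them, all lying over $B \setminus U$. At least $n+e$ curves of $W$ lie
over $B \setminus U$, and these also lie over $B_Y \setminus U$. The
curves contracted by $W \to B_Y$ have negative definite intersection
matrix, so they number at most $\rho(W) = \rho(T)+e$. Hence at least
$n-\rho(T)$ curves of $W$ map onto curves of $B_Y \setminus U$. At most
$\mult_C B_Y$ of them map onto a given curve $C$, because the number of
branches is at most the multiplicity. Therefore
\[
\sum_{E \in \E_Y} \ord_E B_Y
\ \geq \sum_{C \subset B_Y \setminus U} \mult_C B_Y
\ \geq \ n-\rho(T).
\]
Subtracting the first inequality from the second gives the bound. \quad QED

\begin{lemma} \label{lemma-flop}
Let $D$ be an effective $\R$-divisor whose class lies in $\Mov{X}$, and
let $Y$ be an admissible SQM. If $D_Y$ is not nef, there is an
admissible SQM $Y^+$ with $\ell_{Y^+}(D) < \ell_Y(D)$.
\end{lemma}
{\bf Proof:} Choose an extremal ray $R$ of the cone of curves of $Y$
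with $D_Y \cdot R<0$, and a prime component $B$ of $D$ with
$B_Y \cdot R<0$. As $-K_Y$ is nef, (C) applies to $(Y,\epsilon B_Y)$ for
small $\epsilon$. It gives a rational curve $C$ spanning $R$ and a
contraction $\phi: Y \to Z$. Since $[D] \in \Mov{X}$, some movable
divisor is negative on $R$, and its base locus contains every curve with
class in $R$. So there are only finitely many such curves, and $\phi$ is
small.

It follows that the deformations of the normalisation $u: \P^1 \to C$
still have image $C$, and so are reparametrisations of $u$. Then (B)
reads $3 \geq -K_Y \cdot C+3$, which forces $K_Y \cdot C=0$. Consequently
$f_Y$ factors through $Z$, and $K_Z$ is Cartier by (C). The flop $Y^+$
given by (D) is therefore admissible.

For $E \in \E$, the discrepancy of $E$ for $(Y,\epsilon B_Y)$ is
$1-\epsilon \ord_E B_Y$, and likewise on $Y^+$. By (D) we get
$\ord_E B_{Y^+} \leq \ord_E B_Y$, with strict inequality for $E=E_C$.
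So $\ell_{Y^+}(B) < \ell_Y(B)$. Finally put
$t = (D_Y \cdot C)/(B_Y \cdot C) > 0$. By (C), $D_Y-tB_Y$ is the
pullback of an $\R$-Cartier divisor on $Z$, and its proper transform on
$Y^+$ is the pullback of the same divisor. Thus $\ell_Y$ and
$\ell_{Y^+}$ agree on $D-tB$, and
\[
\ell_Y(D)-\ell_{Y^+}(D) = t \left( \ell_Y(B)-\ell_{Y^+}(B) \right) > 0.
\quad \text{QED}
\]

Recall Dickson's lemma \cite{Dickson}: if a subset $\Lambda$ of $\Z^r$
is bounded below in each coordinate, then it has a finite subset
$\Lambda_0$ such that every element of $\Lambda$ is coordinatewise
greater than or equal to some element of $\Lambda_0$. (After a
translation, this says that a monomial ideal is finitely generated.)

\begin{proposition} \label{prop-finite}
Given prime divisors $B_1,\ldots,B_r$ on $X$, there are finitely many
admissible SQMs $Y_1,\ldots,Y_p$ such that every divisor
$D=\sum d_iB_i$ with real $d_i \geq 0$ and $[D] \in \Mov{X}$ is nef on
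some $Y_j$.
\end{proposition}
{\bf Proof:} By Lemma \ref{lemma-bound}, Dickson's lemma applies to the
set of vectors $(\ell_Y(B_1),\ldots,\ell_Y(B_r))$ with $Y$ admissible.
We get $Y_1,\ldots,Y_p$ such that for each admissible $Y$ there is a $j$
with $\ell_{Y_j}(B_i) \leq \ell_Y(B_i)$ for all $i$. Since the $d_i$ are
nonnegative, the function $Y \mapsto \ell_Y(D)$ attains its minimum at
one of the $Y_j$. By Lemma \ref{lemma-flop}, $D$ is nef on that
$Y_j$. \quad QED

\begin{corollary} \label{cor-decomp}
Parts (1) and (2) of Theorem \ref{theorem-main} hold.
\end{corollary}
{\bf Proof:} A class in $\Mov{X}^e$ is represented by an effective
$\R$-divisor. Proposition \ref{prop-finite}, applied to its components,
shows that it is nef on an admissible SQM. The opposite inclusion was
noted in Section \ref{section-cones}, and the interiors are disjoint by
\eqref{eq-unique}. This proves (1). An ample class on an arbitrary SQM
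$Y$ lies in $\Mov{X}^e$, so it is nef on an admissible SQM. By
\eqref{eq-unique} that SQM is $Y$, which proves (2). \quad QED

\section{The generic fibre and finiteness of orbits} \label{section-lifting}

Let $F$ be the generic fibre of $f$. It is a smooth, projective,
geometrically integral variety of dimension at most 2 over $K=k(S)$, and
its canonical bundle is torsion. Since $X$ is terminal and $K_X$ is nef
over $S$, no birational self-map of $X$ over $S$ contracts a divisor
(see \cite[Definition 1.4]{Kaw97}). So the group $\Aut(F)$ of
$K$-automorphisms is contained in $\PsAut(X/S)$.

When $F$ is a surface we need the following consequence of the Torelli
theorems. It is \cite[Theorem 2.1 and Remark 2.2]{Kaw97}; for further
treatments over non-closed fields see \cite{BLL} for K3 surfaces and
\cite[Theorem 3.8]{MS} in general.

\begin{theorem}[Sterk, Looijenga, Namikawa, Kawamata] \label{theorem-surface}
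Let $F$ be a smooth, projective, geometrically integral surface with
numerically trivial canonical bundle over a field of characteristic 0.
Then there is a rational polyhedral cone in $\Nef{F}^e$ whose translates
by $\Aut(F)$ cover $\Nef{F}^e$.
\end{theorem}

Call a prime divisor on $X$ \emph{vertical} if it does not dominate
$S$, and let $N$ be the quotient of $N^1(X)$ by the span of the vertical
divisors. Taking closures in $X$ of divisors on $F$ gives an
$\Aut(F)$-equivariant homomorphism $\Pic(F) \to N$, written
$L \mapsto [L]$, whose image spans $N$. Numerically equivalent divisors
on $F$ can have different classes in $N$. The next lemma corrects for
this by translations.

\begin{lemma} \label{lemma-fibre}
There are finitely many effective divisors $Q_1,\ldots,Q_q$ on $F$ with
the following property. For every ample divisor $H$ on $F$ there is a
$g \in \Aut(F)$ such that $[g_*H] \in N$ is a nonnegative linear
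combination of the $[Q_i]$.
\end{lemma}
{\bf Proof:} If $F$ is a point then $N=0$, so assume $\dim F>0$. There
are effective divisors $P_1,\ldots,P_s$ on $F$ such that every ample
divisor is carried by some automorphism to one numerically equivalent to
a nonnegative rational combination of the $P_i$. For a curve any closed
point will do, and for a surface this follows from Theorem
\ref{theorem-surface}. So we may assume that $H$ is numerically
equivalent to such a combination $P$. In particular $P$ is ample.

The identity component $G$ of the automorphism scheme of $F$ is an
abelian variety of the same dimension as the Picard variety
$\mathbf{Pic}^0_F$. (Geometrically, $G$ is the group of translations for
a genus 1 curve or an abelian surface, an elliptic curve for a
hyperelliptic surface, and trivial for a K3 or Enriques surface.) For a
divisor $L$ on $F$, the map $t \mapsto t_*L-L$ is a morphism of abelian
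varieties $G \to \mathbf{Pic}^0_F$ preserving the origin, hence a
homomorphism. If $L$ is ample its kernel is both proper and affine, so
it is an isogeny, and on $K$-points it has torsion cokernel. Take for
$L$ a multiple of $P$. Since a multiple of $H-P$ lies in
$\mathbf{Pic}^0_F(K)$, we find that $[H]-[P]$ is a rational multiple of
$[t_*P]-[P]$ for some $t \in G(K)$.

Put $\nu(t) = t_*-1 \in \End(N)$ for $t \in G(K)$. By the previous
paragraph $\nu(tt') = \nu(t)+\nu(t')$. Comparing this with
$(tt')_* = t_*t'_*$ gives $\nu(t)\nu(t')=0$. As $\End(N)$ is
finite-dimensional, we can fix $t_1,\ldots,t_h \in G(K)$, independently
of $H$, such that the $\nu(t_j)$ span the same real vector space as all
the $\nu(t)$. Then
\[
[H] = \Big( 1+\sum_j x_j \nu(t_j) \Big) [P]
\]
for some real numbers $x_j$. Replacing $H$ by its image under $t_j^a$
adds the integer $a$ to $x_j$, so we may assume that $0 \leq x_j<1$ for
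all $j$. Using $\nu(t)\nu(t')=0$ once more,
\[
[H] = \prod_j \big( 1+x_j\nu(t_j) \big) [P]
    = \prod_j \big( (1-x_j)+x_j \, t_{j*} \big) [P].
\]
Expanding the product shows that we can take the $Q$'s to be the
divisors $(\prod_{j \in J} t_j)_* P_i$, for $1 \leq i \leq s$ and
$J \subset \{1,\ldots,h\}$. \quad QED

\medskip
\noindent {\bf Proof of Theorem \ref{theorem-main}:} By Corollary
\ref{cor-decomp} only part (3) remains. Choose finitely many vertical
prime divisors $V_j$ whose classes span the kernel of $N^1(X) \to N$,
and an effective ample Cartier divisor $A$ on $S$ whose support contains
every $f(V_j)$. Let $\overline{Q}_i$ be the closures in $X$ of the
divisors of Lemma \ref{lemma-fibre}. Apply Proposition \ref{prop-finite}
to the components of $f^*A$ and of the $\overline{Q}_i$, obtaining SQMs
$Y_1,\ldots,Y_p$.

Now let $\alpha: Y \dashrightarrow X$ be any SQM, and let $H$ be an
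ample divisor on $Y$. By part (2), $Y$ is over $S$. The map $\alpha$
identifies the generic fibre of $f_Y$ with $F$, because an isomorphism
in codimension 1 between normal projective varieties of dimension at
most 2 is an isomorphism. So $H$ restricts to an ample divisor on $F$.
By Lemma \ref{lemma-fibre}, after replacing $\alpha$ with
$g \circ \alpha$ for some $g \in \PsAut(X/S)$, we have
\[
\alpha_*H \equiv \sum_i a_i \overline{Q}_i + \sum_j b_j V_j
\qquad (a_i \geq 0, \ b_j \in \R).
\]
For large $n$ the divisor
$D = \sum a_i \overline{Q}_i + \sum b_jV_j + n f^*A$ is effective, and it
is supported on the chosen components. Moreover
$D_Y \equiv H+nf_Y^*A$ is ample, so $[D] \in \Mov{X}$. Hence $D$ is nef
on one of $Y_1,\ldots,Y_p$, and by \eqref{eq-unique} that SQM is
$(Y, g \circ \alpha)$. Every $\PsAut(X/S)$-orbit of effective nef cones
therefore contains one of $\Nef{Y_1}^e,\ldots,\Nef{Y_p}^e$. \quad QED

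\small
\begin{thebibliography}{99}

\bibitem{AHK} V. Alexeev, C. Hacon and Y. Kawamata. Termination of
(many) 4-dimensional log flips. {\it Invent. Math.} 168 (2007),
433--448.

\bibitem{BLL} M. Bright, A. Logan and R. van Luijk. Finiteness results
for K3 surfaces over arbitrary fields. {\it Eur. J. Math.} 6 (2020),
336--366.

\bibitem{Cutkosky} S. Cutkosky. Elementary contractions of Gorenstein
threefolds. {\it Math. Ann.} 280 (1988), 521--525.

\bibitem{Dickson} L. E. Dickson. Finiteness of the odd perfect and
primitive abundant numbers with $n$ distinct prime factors. {\it
Amer. J. Math.} 35 (1913), 413--422.

\bibitem{Kaw88} Y. Kawamata. Crepant blowing-up of 3-dimensional
canonical singularities and its application to degenerations of
surfaces. {\it Ann. of Math.} 127 (1988), 93--163.

\bibitem{Kaw92} Y. Kawamata. Termination of log flips for algebraic
3-folds. {\it Internat. J. Math.} 3 (1992), 653--659.

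\bibitem{Kaw97} Y. Kawamata. On the cone of divisors of Calabi--Yau
fiber spaces. {\it Internat. J. Math.} 8 (1997), 665--687.

\bibitem{KawMat} Y. Kawamata and K. Matsuki. The number of the minimal
models for a 3-fold of general type is finite. {\it Math. Ann.} 276
(1987), 595--598.

\bibitem{KollarFlops} J. Koll\'ar. Flops. {\it Nagoya Math. J.} 113
(1989), 15--36.

\bibitem{KollarRC} J. Koll\'ar. {\it Rational curves on algebraic
varieties.} Springer, 1996.

\bibitem{KM} J. Koll\'ar and S. Mori. {\it Birational geometry of
algebraic varieties.} Cambridge University Press, 1998.

\bibitem{Li} Z. Li. On the relative Morrison--Kawamata cone conjecture
(II). arXiv:2309.04673.

\bibitem{LZ} Z. Li and H. Zhao. On the relative Morrison--Kawamata cone
conjecture. arXiv:2206.13701.

\bibitem{MS} J. Moraga and T. Stark. The geometric cone conjecture in
relative dimension two. arXiv:2409.13068.

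\bibitem{Mori} S. Mori. Threefolds whose canonical bundles are not
numerically effective. {\it Ann. of Math.} 116 (1982), 133--176.

\bibitem{PS} A. Prendergast-Smith. Finiteness results for 3-folds with
semiample anticanonical bundle. arXiv:1008.4467.

\bibitem{Reid} M. Reid. Minimal models of canonical 3-folds. In {\it
Algebraic varieties and analytic varieties}, Adv. Stud. Pure Math. 1
(1983), 131--180.

\bibitem{Shokurov} V. V. Shokurov. The nonvanishing theorem. {\it
Math. USSR Izv.} 26 (1986), 591--604.

\bibitem{Totaro} B. Totaro. The cone conjecture for Calabi--Yau pairs in
dimension 2. {\it Duke Math. J.} 154 (2010), 241--263.

\bibitem{Xu26} F. Xu. On the cone conjecture and boundedness of
rationally connected pairs. arXiv:2612.18546.

\end{thebibliography}
\end{document}
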